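\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The optimal threshold for the inscribed radius]{The optimal curvature threshold for the inscribed radius under mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle proved that an embedded, mean convex hypersurface moving by mean curvature in $\mathbb{R}^{n+1}$ has inscribed radius at least $\frac{1}{(1+\delta)H}$ wherever $H$ exceeds a threshold $C(\delta)$. We show that one can take $C(\delta) = C \, \delta^{-\frac{n+2}{2}} e^{\frac{n-1}{2\delta}}$, and that this is optimal up to the constant factor for every $n \geq 2$. We also show that the outer radius is at least $(2-o(1)) \frac{\log H}{H}$, which gives a pinching estimate of Hamilton--Ivey type with sharp constant. Both estimates remain valid past singularities.
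\end{abstract}
\maketitle

\section{Introduction}

Let $M_0 \subset \mathbb{R}^{n+1}$, $n \geq 2$, be a closed embedded hypersurface with positive mean curvature, and let $M_t$ be its evolution by mean curvature. We continue the flow past singularities as a level set flow, and all our statements refer to its regular points. In particular, they apply to the smooth flow before the first singular time. For distinct points $x,y \in M_t$, put
\[k(x,y) = \frac{2 \, \langle x-y,\nu(x) \rangle}{|x-y|^2},\]
where $\nu$ is the outward unit normal. Then $\mu(x) = \sup_y k(x,y)$ and $\rho(x) = \max \{-\inf_y k(x,y),0\}$ are the reciprocals of the inscribed radius and the outer radius. The principal curvatures satisfy $-\rho \leq \lambda_1 \leq \hdots \leq \lambda_n \leq \mu$. Brendle \cite{Brendle} showed that $\mu \leq (1+\delta) H$ and $\rho \leq \delta H$ once $H$ exceeds some constant $C(\delta)$. Our main result determines the best threshold in the first inequality:

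\begin{theorem}
\label{inscribed}
There is a constant $C$, depending only on $M_0$, such that for every $\delta \in (0,1]$ we have
\[\mu \leq (1+\delta) \, H \quad \text{whenever} \quad H \geq C \, \delta^{-\frac{n+2}{2}} \, e^{\frac{n-1}{2\delta}}.\]
\end{theorem}

Equivalently, at all points of sufficiently large curvature,
\[\frac{\mu}{H} \leq 1 + \frac{n-1}{2 \log H - (n+2) \log \log H - C}.\]
For the outer radius we find the sharp leading term, though not the next one:

\begin{theorem}
\label{outer}
For every $\delta>0$ there is a constant $C$, depending only on $\delta$ and $M_0$, such that
\[-\lambda_1 \leq \rho \leq \frac{(1+\delta) \, H}{2 \log H} \quad \text{whenever} \quad H \geq C.\]
\end{theorem}

Both results are sharp, even among smooth flows:

\begin{theorem}
\label{example}
For every $n \geq 2$ there are a constant $c>0$ and a smooth mean curvature flow of closed, embedded, mean convex hypersurfaces in $\mathbb{R}^{n+1}$ with the following properties. For each small $\delta>0$, there is a point at which $\mu > (1+\delta) H$ and $H \geq c \, \delta^{-\frac{n+2}{2}} e^{\frac{n-1}{2\delta}}$. At these points, $\rho \geq (1-o(1)) \frac{H}{2 \log H}$ as $\delta \to 0$.
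\end{theorem}

We now describe earlier work. Bounds for $\frac{\mu}{H}$ and $\frac{\rho}{H}$ go back to White \cite{White1}, \cite{White2} and to Sheng and Wang \cite{Sheng-Wang}. Andrews \cite{Andrews} proved them by applying the maximum principle to a function of two points (see also \cite{ALM}). The convexity estimate $\lambda_1 \geq -o(H)$ is due to Huisken and Sinestrari \cite{HS} and to White \cite{White2}. Brendle's theorem was reproved, and extended to local and weak solutions, by Haslhofer and Kleiner \cite{HK2}; further versions appear in \cite{Brendle2}, \cite{Brendle-Hung}, \cite{Langford}. The proofs use Stampacchia iteration or compactness and, as far as we know, no explicit rate has been obtained from them. Logarithmic rates are familiar from the asymptotics of individual neckpinches \cite{AV}, \cite{Gang-Knopf}, \cite{Sun-Xue}, and Bamler and Lai \cite{Bamler-Lai} have developed expansions to all orders for flows which stay near a cylinder. Daniels-Holgate, Hershkovits, and Sz\'ekelyhidi \cite{DHS} recently proved a sharp lower bound for $\frac{A}{H}$ near a nondegenerate cylindrical singularity. Theorems \ref{inscribed} and \ref{outer} hold uniformly at all points of large curvature, with no assumption on the singularities. In this respect, Theorem \ref{outer} is a counterpart of the Hamilton--Ivey estimate for the Ricci flow.

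Our proofs take the qualitative theory as input and then use the maximum principle. The main obstacle is that the favorable gradient term found in \cite{Brendle} vanishes at the waist of a neck. We therefore work with quantities whose evolution has a favorable term at the waist too. In Section \ref{hessian.section}, we bound the Hessian of the arrival time from above; its relation to Hamilton's Harnack inequality \cite{Hamilton} is explained in \cite{Bourni-Langford}. In Section \ref{neck.section}, we derive differential inequalities for $\frac{H}{\lambda_n}$ and for several correction terms. Section \ref{two.point.section} contains a version of the two-point computation of Andrews and Brendle which does not require $y$ to maximize $k(x,\cdot)$. In Section \ref{main.section}, we combine these to compare $\frac{1}{n-1} (\frac{\mu}{H}-1)$ with a solution of
\[\frac{d\omega}{d \log H} = -2\omega^2 + 2(n+2) \, \omega^3 + \omega^{\frac{31}{10}}.\]
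The last two sections contain the proofs of Theorems \ref{outer} and \ref{example}. The latter uses a barrier in the spirit of Friedman and McLeod \cite{FM}.

\section{An upper bound for the Hessian of the arrival time}

\label{hessian.section}

Let $\Omega$ be the region bounded by $M_0$, and let $u$ be the arrival time, so that $M_t = \{u=t\}$. We will use the following known results.
\begin{itemize}
\item[(A)] The function $u$ is of class $C^{1,1}$. The regular set of the flow is $\{Du \neq 0\}$. On this set, $u$ is smooth and $Du = -\frac{\nu}{H}$ (see \cite{CM}).
\item[(B)] Where $H$ is large, $|\nabla^j A| \leq C_j H^{j+1}$. If we rescale to $H=1$ along a sequence of points with $H \to \infty$, a subsequence converges in $C^\infty_{\rm loc}$ on $\mathbb{R}^{n+1} \times (-\infty,0]$ to a convex ancient flow (\cite{HK1}, Theorems 1.8 and 1.12). In particular, if $H(x)$ is large, all points of $M_t$ within distance $\frac{3}{H(x)}$ of $x \in M_t$ are regular.
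\item[(C)] If $\liminf \frac{\lambda_n}{H} \geq 1$ along such a sequence, the limit is a shrinking round cylinder $S^1 \times \mathbb{R}^{n-1}$ (the cylindrical estimate of \cite{HK1}, for $n$-convex flows).
\item[(D)] We have $\mu \leq (1+o(1)) H$ as $H \to \infty$ (see \cite{Brendle}, and \cite{HK2} for level set flows).
\end{itemize}
Write $S = D^2 u$ and $N = -\nu$. For a tangent vector $v$, we have
\[S(v+HN,v+HN) = -\frac{1}{H} \, \big ( \partial_t H + 2 \, \langle \nabla H,v \rangle + h(v,v) \big ).\]
The expression in parentheses is nonnegative on every convex ancient flow (\cite{Hamilton}; see \cite{BLL}, Corollary 3.4, for the version without a curvature bound). Hence (B) implies:
\begin{itemize}
\item[(E)] The largest eigenvalue of $S$ is at most $o(1)$ as $H \to \infty$.
\end{itemize}

Let $\ell = \log H$ and $\Box = \partial_t - \Delta$. Time derivatives of tensors are taken in an evolving orthonormal frame. Thus
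\begin{gather*}
\Box A = |A|^2 A, \qquad \Box \nu = |A|^2 \nu, \qquad \Box \nabla f = \nabla \Box f + A^2 \, \nabla f, \\
\Box \nabla^j A = \sum_{a+b+c=j} \nabla^a A * \nabla^b A * \nabla^c A.
\end{gather*}
We often rescale before computing at a point; $\ell$ then still denotes the logarithm of the unscaled mean curvature. Unless stated otherwise, constants depend only on $M_0$. In this section, we use the operator $\mathcal{L} = \Box - 2 \, \langle \nabla \ell,\nabla \cdot \rangle$ and the functions
\[q_j = H^{-2j-2} \, |\nabla^j A|^2, \qquad q = (q_1+q_2+q_3+q_4)^{\frac{1}{2}}.\]

\begin{proposition}
\label{G}
Where $H$ is large, $|D^3 u| \leq CHq$. Moreover, for each $\theta>0$ there is a smooth function $G$ on the regular set such that $|G| + H^{-1} |DG| \leq C(\theta)$ and $\mathcal{L} G \leq (\theta - \theta^{-5} q^2) \, H^2$ whenever $H \geq C(\theta)$.
\end{proposition}

\textbf{Proof.}
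Since $D_N = H^{-1} \partial_t$, the components of $H^{-1} D^3 u$ in an adapted frame are polynomials in $H^{-j-1} \nabla^j A$, $0 \leq j \leq 4$. These polynomials vanish on round spheres and cylinders, whose arrival times are quadratic. In a principal frame, Simons' identity gives
\begin{equation}
\label{simons}
\nabla_i \nabla_j h_{nn} - \nabla_n \nabla_n h_{ij} = \lambda_i \lambda_n (\lambda_n-\lambda_i) \, \delta_{ij} \qquad (i,j<n).
\end{equation}
As $\lambda_n \geq \frac{H}{n}$, each $\lambda_i$ is within $CHq$ of either $0$ or $\lambda_n$. Thus $\frac{A}{H}$ is within $Cq$ of its value on a round sphere or cylinder. This proves the first statement.

The evolution equations and (B) give $\mathcal{L} q_j \leq H^2 (-q_{j+1} + C \sum_{i=1}^j q_i)$. Hence some positive linear combination $G_0$ of $q_1,q_2,q_3$ satisfies $\mathcal{L} G_0 \leq H^2 (-q^2 + C q_1)$. We claim that for every $\theta'>0$,
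\[q_1 \leq \theta' + C(\theta') \, H^{-2} \, |\nabla (A/H)|^2 \quad \text{if } H \geq C(\theta').\]
Otherwise, a limit as in (B) has $\nabla (A/H) = 0$ and $\nabla H \neq 0$ at its base point. By the Codazzi equations, $A$ has rank one there. So $\lambda_n = H$, and (C) contradicts $\nabla H \neq 0$. Since $\mathcal{L} \frac{|A|^2}{H^2} = -2 \, |\nabla (A/H)|^2$, we can take $G = \theta^{-5} G_0 + C(\theta) \frac{|A|^2}{H^2}$. \\

\begin{proposition}
\label{hessian}
The largest eigenvalue of $D^2 u$ is at most $\frac{1+o(1)}{2 \log H}$ as $H \to \infty$. In particular, $\lambda_1 \geq -\frac{H}{\log H}$ where $H$ is large.
\end{proposition}

\textbf{Proof.}
The arrival time satisfies $\text{\rm tr} \, S - S(N,N) = -1$, and for any function $f$ we have $-\mathcal{L} f = \text{\rm tr} \, D^2 f - D^2 f(N,N) - 2H \, S(N,\nabla f)$. Let $V$ be a constant vector, let $U = SV$, and let $U^\top$ be the tangential part of $U$. We differentiate the equation twice, using $D_V N = H U^\top$ and $D_V H = -H^2 \langle U,N \rangle$. With $J = D^3 u(V,U^\top,N)$, this gives
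\begin{equation}
\label{SVV}
\begin{split}
-\mathcal{L} (S(V,V)) = 4HJ + 2H^2 \big ( &S(U^\top,U^\top) - S(N,N) \, |U^\top|^2 \\
&- 2 \, \langle U,N \rangle \, S(N,U^\top) \big ).
\end{split}
\end{equation}

Fix $a \in (1,2)$. We will choose a large constant $K$, then a small constant $\theta \leq \frac{1}{K}$, and finally a small constant $\varepsilon_0$. In this proof, $C$ and $O(\cdot)$ do not depend on these choices, while $o(\cdot)$ refers to $\varepsilon_0 \to 0$ with $K,\theta$ fixed. By (E), we can pick $\ell_0$ so that $S \leq \frac{\varepsilon_0}{4}$ and Proposition \ref{G} applies on $\{\ell \geq \ell_0\}$. For $\Theta \in [0,\varepsilon_0]$ and $|V|=1$, define
\begin{gather*}
\varepsilon = \Theta + \frac{1}{\varepsilon_0^{-1} + a(\ell-\ell_0)}, \qquad s = \langle V,N \rangle, \qquad z = \frac{s}{\varepsilon}, \\
\psi(z) = K \log(1+\theta^2 z^2), \qquad f(x,V) = \varepsilon + \varepsilon^2 \, (\psi(z) - G).
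\end{gather*}
Then $f = (1+o(1)) \varepsilon$. As a function of $\ell$, $\varepsilon$ satisfies $-a\varepsilon^2 \leq \varepsilon' \leq 0$ and $|\varepsilon''| \leq C\varepsilon^3$. Furthermore,
\begin{equation}
\label{psi}
|\psi'| + (1+|z|) \, |\psi''| \leq CK\theta, \qquad |z\psi'| + z^2 \, |\psi''| \leq CK.
\end{equation}
It suffices to show that $S(V,V) \leq f$ on $\{\ell \geq \ell_0\}$ when $\Theta=0$. This inequality holds when $\Theta = \varepsilon_0$. Suppose that the least $\Theta$ for which it holds is positive. By (E), equality then occurs at some pair $(\bar{x},V)$ with $\ell(\bar{x})>\ell_0$. We rescale so that $H(\bar{x})=1$.

Differentiating with respect to $V$, we obtain
\begin{equation}
\label{U}
U = fV + \tfrac{1}{2} \, \varepsilon \psi' \, (N-sV), \qquad U^\top = (1+o(1)) \, \varepsilon \, (V-sN).
\end{equation}
In particular, $|U| \leq C\varepsilon$. Since $\nabla s = s \nabla H + U^\top$ and $\Box s = |A|^2 s$, both $\nabla z$ and $\mathcal{L} z - |A|^2 z$ are $O(1+|z| \, q)$. Using \eqref{psi}, Proposition \ref{G}, and $\mathcal{L} \ell \leq |A|^2$, we find
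\begin{equation}
\label{Lf}
\varepsilon^{-2} \mathcal{L} f \geq -a \, |A|^2 + |A|^2 \, z\psi' + \theta^{-5} q^2 - CK(\theta+q) - o(1).
\end{equation}

We next show that $\mathcal{L} f \leq C\varepsilon^2$. The function $Q(x,V) = |V|^2 f(x,\frac{V}{|V|}) - S(V,V)$ is nonnegative and vanishes at the given pair. Let a dot denote the derivative with respect to $V$ in the direction $N(\bar{x})$. Since $x \mapsto Q(x,V - \langle U^\top,x-\bar{x} \rangle N(\bar{x}))$ has a minimum at $\bar{x}$,
\[\mathcal{L} Q + 2 \, \nabla_{U^\top} \dot{Q} - |U^\top|^2 \, \ddot{Q} \leq 0.\]
By \eqref{psi} and the bound for $\nabla z$, we have $\nabla_{U^\top} \dot{Q} = -2J + O(\varepsilon^2)$ and $\ddot{Q} = O(1)$. By \eqref{SVV}, $\mathcal{L} Q = \mathcal{L} f + 4J + O(\varepsilon^2)$. The terms involving $J$ cancel, so $\mathcal{L} f \leq C\varepsilon^2$.

Now \eqref{Lf} yields $z\psi' + \theta^{-5} q^2 \leq C$. If $K$ is large and $\theta$ is small, this forces $|z| \leq \theta^{-1}$ and $q \leq \theta^2$. Consequently, $|s| \leq \theta^{-1} \varepsilon$, $|D^3 u| \leq C\theta^2$, and $|D_N s| \leq |\nabla H| \leq C\theta^2$. Since $D_N Q = 0$, it follows from \eqref{U} that
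\[|J| \leq C\varepsilon \, \big ( |D_N f| + |s| \, |D^3 u| \big ) \leq (C\theta + o(1)) \, \varepsilon^2.\]
Moreover, $SU^\top = o(\varepsilon)$, $|U^\top| = (1+o(1)) \varepsilon$, and $-S(N,N) = \partial_t H = |A|^2 + O(\theta^2)$. Inserting \eqref{SVV} and \eqref{Lf} into the inequality $\mathcal{L} Q \leq 0$, we arrive at
\[(2-a) \, |A|^2 \leq CK\theta + o(1).\]
Since $|A|^2 \geq \frac{1}{n}$, this is false for small $\theta$ and $\varepsilon_0$.

\section{Differential inequalities for the largest principal curvature}

\label{neck.section}

Put $m = n-1$. In this section, we work at points where $H$ is large and $\lambda_n \geq \frac{3}{4} H$. By the convexity estimate, $\lambda_{n-1} \leq \frac{1}{3} H$ at such points. So $\lambda_n$ is smooth, and so is, locally, a corresponding unit eigenvector $e$. We use a principal frame with $e_n = e$. The indices $i,j$ run from $1$ to $m$, and $a,b,c$ run from $1$ to $n$. Let $P$ be the projection onto $e^\perp$, and define
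\begin{gather*}
r = \frac{1}{\lambda_n}, \qquad W = e \otimes e - rA, \qquad \phi = \text{\rm tr} \, W = 1 - \frac{H}{\lambda_n}, \\
\xi = P \, \nabla r, \qquad \tau = |\xi|^2, \qquad z = \langle \nabla r,e \rangle, \\
Y = r^2 \, \nabla A + \xi \otimes e \otimes e + e \otimes \xi \otimes e + e \otimes e \otimes \xi.
\end{gather*}
The eigenvalues of $W$ on $e^\perp$ are $w_i = -r\lambda_i$. The tensor $Y$ is obtained from $r^2 \nabla A$ by deleting the components of type $(i,n,n)$, and $z = -Y_{nnn}$. After rescaling so that $r=1$ at the point in question, we abbreviate
\[B = |Y| + |\xi|, \qquad R = |\nabla Y| + B^2, \qquad E = B + |W| + |\nabla Y| + |\nabla \xi|.\]
These quantities are bounded by (B). Finally, let $\mathcal{P} = \Box + \frac{2}{r} \, \nabla_{\nabla r}$.

\begin{proposition}
\label{evolution}
At a point where $r=1$, we have
\begin{align}
\mathcal{P} \phi &\leq -2(1-\phi) \sum_i \frac{\xi_i^2}{1+w_i}, \label{P.phi} \\
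\langle \xi,\mathcal{P} \xi \rangle &= \tau + 2 \, \langle \nabla_\xi \xi,\xi \rangle + O \big ( \tau |W| E + |\xi| BR + |\xi| |W| |Y| \big ), \label{P.xi} \\
\mathcal{P} |W|^2 &\leq -\tfrac{1}{3} \, |Y|^2 + z^2 + C \, |W| B^2, \label{P.W} \\
\mathcal{P} |Y|^2 &\leq -2 \, |\nabla Y|^2 + C \, |Y| E, \label{P.Y} \\
\mathcal{P} |r \nabla Y|^2 &\leq -|\nabla^2 Y|^2 + C \, |\nabla Y| E. \label{P.DY}
\end{align}
\end{proposition}

\textbf{Proof.}
The definitions give $|\nabla A| \leq CB$ and $|\nabla^2 A| \leq CE$. Since $e$ and $W$ are smooth functions of $A$ which are homogeneous of degree $0$, their gradients are $O(B)$, their second derivatives are $O(E)$, and $\Box e$ and $\Box W$ are $O(B^2)$. Differentiating $z = -Y(e,e,e)$, we obtain
\begin{equation}
\label{mixed}
\nabla z = O(R), \qquad \nabla_a \nabla_n r = O(R), \qquad \nabla_n \xi = O(R).
\end{equation}
The definition of $W$ and the identity $We=0$ give
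\begin{equation}
\label{DW}
\nabla_a W_{ij} = -Y_{aij} + O(|W| B), \qquad \nabla_a W_{bn} = O(|W| B).
\end{equation}
In particular, $|\nabla W| \leq C(|Y| + |W| |\xi|)$. Recall the formula
\begin{equation}
\label{eigenvalue}
\nabla_a \nabla_b \lambda_n = \nabla_a \nabla_b h_{nn} + 2 \sum_i \frac{\nabla_a h_{ni} \, \nabla_b h_{ni}}{\lambda_n-\lambda_i}.
\end{equation}
It implies that
\[\Box \lambda_n = |A|^2 \lambda_n - \lambda_n^3 \, \Gamma, \qquad \Gamma = 2 \sum_i \frac{\xi_i^2 + \sum_j Y_{nij}^2}{1+w_i}.\]
Hence $r^2 \, \mathcal{P} \phi = -(1-\phi) \Gamma$, which proves \eqref{P.phi}. It also follows that $r \, \Box r = -1-Q$, where
\[Q = |W|^2 + 2 \sum_i \frac{w_i \, \xi_i^2}{1+w_i} + 2z^2 - 2 \sum_{i,j} \frac{Y_{nij}^2}{1+w_i}.\]
We have $|Q| \leq C(|W|^2+B^2)$ and $|\nabla Q| \leq C(|W| |Y| + |W| |\xi| E + BR)$. Since $\xi = \nabla r - ze$,
\[\langle \xi,\Box \xi \rangle = (1+Q) \, \tau - \langle \xi,\nabla Q \rangle + |W\xi|^2 - z \, \langle \xi,\Box e \rangle + 2 \, \langle \xi,\nabla_{\nabla z} e \rangle.\]
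The drift term in $\mathcal{P}$ contributes $2 \langle \nabla_\xi \xi,\xi \rangle + 2z \langle \nabla_n \xi,\xi \rangle$. Thus \eqref{P.xi} follows from \eqref{mixed}.

Inequality \eqref{P.W} follows from \eqref{DW}, since $\mathcal{P} W = O(B^2)$ and $|Y|^2 \leq z^2 + 3 \sum_{a,i,j} Y_{aij}^2$. Finally, $Y$ is linear in $\nabla A$, with coefficients depending smoothly on $A$. By (B) and the evolution equations for $\nabla A$ and $\nabla^2 A$, both $\mathcal{P} Y$ and $\mathcal{P} (r \nabla Y)$ are $O(|\nabla A| + |\nabla^2 A|) = O(E)$. This gives \eqref{P.Y} and \eqref{P.DY}. \\

\begin{proposition}
\label{spatial}
At a point where $r=1$, we have
\begin{align}
\nabla_i \xi_j &= (w_i+w_i^2) \, \delta_{ij} + O(R), \label{D.xi} \\
\sum_i \nabla_i \xi_i &= \phi + |W|^2 + \nabla_n \nabla_n \phi + O(|W| R + |Y|^2), \label{div.xi} \\
\nabla_n \nabla_n \tau &= O(R^2 + |\xi| \, |\nabla^2 Y| + |\xi| BE). \label{tau.nn}
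\end{align}
\end{proposition}

\textbf{Proof.}
Since $\nabla_i e = O(|Y|)$, we have $\nabla_i \xi_j = -\nabla_i \nabla_j \lambda_n + 2\xi_i \xi_j + O(|Y|^2)$. By \eqref{eigenvalue} and \eqref{simons},
\[\nabla_i \xi_j = (w_i+w_i^2) \, \delta_{ij} + 2\xi_i \xi_j - \nabla_n \nabla_n h_{ij} + O(|Y|^2).\]
As $\nabla_n \nabla_n h_{ij} = \nabla_n Y_{nij} + O(B^2)$, this proves \eqref{D.xi}. Next, \eqref{eigenvalue} and the identity $H - \lambda_n = -\lambda_n \phi$ give
\[\sum_i \nabla_n \nabla_n h_{ii} = -\nabla_n \nabla_n (\lambda_n \phi) + 2 \sum_i \frac{\xi_i^2}{1+w_i}.\]
By \eqref{mixed} and \eqref{DW}, $\nabla_n \nabla_n (\lambda_n \phi) = \nabla_n \nabla_n \phi + O(|W| R + |Y|^2)$. Taking the trace, we obtain \eqref{div.xi}. Finally, the symmetry of $\nabla^2 r$ implies
\[\nabla_n \nabla_n \xi_i = \nabla_n \nabla_i z + O(BE) = O(|\nabla^2 Y| + BE).\]
Together with $\nabla_n \xi = O(R)$, this proves \eqref{tau.nn}.

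\section{A two-point inequality}

\label{two.point.section}

Let $x \neq y$ be regular points of $M_t$. Put $d = |x-y|$ and $v = \frac{x-y}{d}$, and let $\sigma$ be the length of the projection of $v$ to $T_x M_t$. Thus $k^2 d^2 = 4(1-\sigma^2)$. In a principal frame $e_a$ at $x$,
\begin{equation}
\label{Dk}
\nabla_a^x k = -\frac{2}{d} \, (k-\lambda_a) \, \langle v,e_a \rangle.
\end{equation}
The reflected vectors $e_a' = e_a - 2 \langle v,e_a \rangle v$ are orthogonal to the unit vector $\nu' = \nu(x) - k \, (x-y)$, and $\nabla^y k$ is the projection of $-\frac{2}{d^2} \, \nu'$ to $T_y M_t$. We can therefore choose an orthonormal basis $\tilde{e}_a$ of $T_y M_t$ such that
\begin{equation}
\label{frames}
|\tilde{e}_a - e_a'| \leq d^2 \, |\nabla^y k|.
\end{equation}
In the associated normal coordinates around $x$ and $y$, let $\partial_a = \frac{\partial}{\partial x_a} + \frac{\partial}{\partial y_a}$ and $\hat{\Box} = \partial_t - \sum_a \partial_a^2$. All curvature terms below are evaluated at $x$.

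\begin{proposition}
\label{two.point}
If $k \geq \lambda_n$ at the pair $(x,y)$, then
\[\hat{\Box} k \leq |A|^2 \, k - \frac{8}{d^2} \, (k-\lambda_n) \, \sigma^2 + \frac{8n}{d} \, |\nabla^y k| + 2nk \, d^2 \, |\nabla^y k|^2.\]
\end{proposition}

\textbf{Proof.}
Let $\zeta_a = \partial_a (x-y) = e_a - \tilde{e}_a$, and note that $2 \langle \zeta_a,e_a \rangle = |\zeta_a|^2$. We apply $\hat{\Box}$ to the identity $\frac{1}{2} k d^2 = \langle x-y,\nu(x) \rangle$. Since $\hat{\Box} (x-y) = 0$, we obtain
\[\hat{\Box} k = |A|^2 k + \frac{2}{d^2} \sum_a (k-\lambda_a) \, |\zeta_a|^2 + \frac{4}{d} \sum_a \partial_a k \, \langle v,\zeta_a \rangle.\]
Substituting \eqref{Dk} and completing the square gives
\begin{align*}
\hat{\Box} k &= |A|^2 k + \frac{2}{d^2} \sum_a (k-\lambda_a) \, \big ( |\tilde{e}_a-e_a'|^2 - 4 \langle v,e_a \rangle^2 \big ) + \frac{4}{d} \sum_a \nabla_a^y k \, \langle v,\zeta_a \rangle.
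\end{align*}
It remains to apply \eqref{frames}.

\section{Proof of Theorem \ref{inscribed}}

\label{main.section}

Let $\omega_0>0$ be small and put $\ell_0 = \frac{1}{\omega_0}$. In this section, constants are independent of $\omega_0$, and $o(\cdot)$ refers to $\omega_0 \to 0$. Fix a smooth nondecreasing function $\kappa$ on $(0,\infty)$ such that $\kappa(s) \leq s$, $\kappa(s) = s$ for $s \leq 1$, and $\kappa$ is constant for $s \geq 2$. We define functions $b$ and $\omega$ of $\ell \geq \ell_0$ by
\[\omega = \omega_0 \, \kappa(b/\omega_0), \qquad b' = -2\omega^2 + 2(m+3) \, \omega^3 + \omega^{\frac{31}{10}}, \qquad b(\ell_0) = 2.\]
Then $b$ decreases to $0$, and
\begin{equation}
\label{omega}
\frac{1}{C\ell} \leq \omega \leq \min \{b,2\omega_0\}, \quad |b'| + |\omega'| \leq C\omega^2, \quad |b''| + |\omega''| \leq C\omega^3.
\end{equation}
Next, let
\begin{gather*}
\eta = \omega^{\frac{1}{8}}, \qquad \gamma = 1-(m+5) \, \omega, \qquad \chi = 2\eta^7 \, \big ( \sqrt{1+\eta^{-7} \tau} - 1 \big ), \\
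\Lambda = \gamma \chi + \eta \, |W|^2 + \eta^5 \, |Y|^2 + \eta^7 \, |r \nabla Y|^2.
\end{gather*}
Note that $0 \leq \Lambda \leq C\eta$. The term $\gamma\chi$ produces the decay at the waist of a neck; the other three terms serve to absorb errors. We consider the functions
\begin{align*}
\Psi(x) &= \phi + \Lambda - mb, \\
\hat{\Psi}(x,y) &= 1 - \frac{H}{k(x,y)} - mb - \omega^2 \, (K_1 H^2 d^2 + K_2).
\end{align*}
Here $H$, $b$, $\omega$ are evaluated at $x$, and $\ell(x) \geq \ell_0$. The function $\Psi$ is defined where $\lambda_n \geq \frac{3}{4} H$, and $\hat{\Psi}$ is defined for pairs in the same time slice with $k>0$. If $\hat{\Psi}>0$, then $k>H$ and $d<\frac{2}{H}$, so $y$ is regular by (B). Put
\[\Theta = \max \{\sup \Psi,\sup \hat{\Psi}\}.\]
We will show that $\Theta \leq 0$.

\begin{proposition}
\label{no.max.two}
There are positive constants $K_1,K_2$ with the following property: if $\omega_0$ is small and $\Theta>0$, then $\hat{\Psi}$ does not attain the value $\Theta$.
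\end{proposition}

\textbf{Proof.}
In this proof, $C$ is also independent of $K_1$ and $K_2$. Suppose that $\hat{\Psi}(x,y) = \Theta > 0$. Then $\ell(x)>\ell_0$, since $b(\ell_0)=2$. Rescale so that $H(x)=1$. By (D), we have $1 \leq k \leq 2$, hence $1-\sigma^2 \leq d^2 \leq 4$. If $\lambda_n \geq \frac{3}{4}$, the inequality $\Psi(x) \leq \Theta$ gives $\frac{1}{\lambda_n} - \frac{1}{k} \geq K_2 \, \omega^2$. Otherwise, $k-\lambda_n \geq \frac{1}{4}$. In both cases,
\[k-\lambda_n \geq \tfrac{1}{2} \, K_2 \, \omega^2.\]

Write $\hat{\Psi} = 1 - \frac{H}{k} - f$. The condition $\nabla^y \hat{\Psi} = 0$ reads $\nabla^y k = K_1 \omega^2 k^2 \, \nabla^y d^2$. By \eqref{frames}, it follows first that $\tilde{e}_a = e_a' + o(1)$, and then that $|\nabla^y k| \leq CK_1 \omega^2 d \, (\sigma+o(1))$. Proposition \ref{two.point} now gives
\[\hat{\Box} k - |A|^2 k \leq \omega^2 \, (-K_2 \, \sigma^2 + CK_1 \sigma + o(1)).\]
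The condition $\nabla^x \hat{\Psi} = 0$ and \eqref{Dk} imply $d \, |\nabla H| \leq C\sigma + o(1)$. Since $\sum_a |\zeta_a|^2 = 4\sigma^2 + o(1)$, we obtain
\begin{align*}
\hat{\Box} (H^2 d^2) &= 2d^2 \, (|A|^2 - |\nabla H|^2) - 2 \sum_a |\zeta_a|^2 - 8d \sum_a \nabla_a H \, \langle v,\zeta_a \rangle \\
&\geq \tfrac{2}{n} - C\sigma - o(1).
\end{align*}
By \eqref{omega}, this yields $\hat{\Box} f \geq \omega^2 (\frac{2}{n} K_1 - C - CK_1 \sigma - o(1))$. Moreover, $|\partial_a f| \leq C\omega^2 (1+K_1 d)$ and $\partial_a \log k = \nabla_a H + o(1)$. Therefore
\begin{align*}
0 \leq \hat{\Box} \hat{\Psi} &= k^{-2} \, (\hat{\Box} k - |A|^2 k) + 2 \sum_a \partial_a f \, \partial_a \log k - \hat{\Box} f \\
&\leq \omega^2 \, \big ( C - \tfrac{2}{n} K_1 + CK_1 \sigma - \tfrac{1}{4} K_2 \, \sigma^2 + o(1) \big ).
\end{align*}
If we choose first $K_1$ and then $K_2$ large, the right hand side is negative for small $\omega_0$. This is a contradiction. \\

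From now on, $K_1$ and $K_2$ are fixed.

\begin{proposition}
\label{no.max.one}
If $\omega_0$ is small and $\Theta>0$, then $\Psi$ does not attain the value $\Theta$.
\end{proposition}

\textbf{Proof.}
Suppose that $\Psi(\bar{x}) = \Theta > 0$. Then $\ell(\bar{x})>\ell_0$ and $\phi \geq -\Lambda \geq -C\eta$, so $\bar{x}$ is an interior maximum. Rescale so that $r(\bar{x})=1$. By (C), we have $E = o(1)$.

\textit{Step 1: Sizes of the error terms.} Let $\vartheta = \frac{\partial \chi}{\partial \tau} = (1+\eta^{-7} \tau)^{-\frac{1}{2}}$. Elementary calculations show that
\begin{equation}
\label{chi}
\vartheta \tau \leq \chi \leq \tau, \qquad \vartheta \, |\xi| \leq \eta^{\frac{7}{2}}, \qquad \eta^{-7} \chi^2 \leq 4(1-\vartheta) \, \tau.
\end{equation}
Let $X = \nabla \xi - \omega P$, and define a number $g>0$ by
\[g^2 = \eta \, |Y|^2 + \eta^5 \, |\nabla Y|^2 + \eta^7 \, |\nabla^2 Y|^2 + \eta^{-7} \chi^2 + \vartheta^3 \, |X|^2 + \omega^{\frac{31}{10}}.\]
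All errors will turn out to be $o(g^2)$. By definition,
\begin{equation}
\label{size.1}
|Y| \leq \eta^{-\frac{1}{2}} g, \quad |\nabla Y| \leq \eta^{-\frac{5}{2}} g, \quad |\nabla^2 Y| \leq \eta^{-\frac{7}{2}} g, \quad \chi \leq \eta^{\frac{7}{2}} g,
\end{equation}
and $\eta^{\frac{25}{2}} \leq \eta^{\frac{1}{10}} g$. Proposition \ref{hessian} and \eqref{omega} give $w_i \leq C\omega$. Since $\sum_i w_i \geq -\Lambda$, it follows that $|W| \leq C(\omega+\Lambda)$. Inserting this into the definition of $\Lambda$, and recalling that $Y$ and $\nabla Y$ are bounded, we obtain
\begin{equation}
\label{size.2}
\omega^2 + \Lambda \leq C\eta^{\frac{7}{2}} g, \qquad |W| \leq C \, (\eta^8 + \eta^{\frac{7}{2}} g).
\end{equation}
If $\tau \geq \eta^7$, then $\eta^7 \leq \tau \leq Cg^2$. If $\tau \leq \eta^7$, then $|X| \leq Cg$ and $\tau \leq 2\eta^{\frac{7}{2}} g = o(\eta^{-9} g^2)$. In both cases, we conclude that
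\begin{equation}
\label{size.3}
\tau \leq Cg, \quad R \leq C\eta^{-\frac{5}{2}} g, \quad \vartheta \, |\xi| B \leq 2\eta^3 g, \quad \omega + E = o(\eta^{-\frac{9}{2}} g).
\end{equation}

\textit{Step 2: A bound for $z$.} Since $\hat{\Psi}(\bar{x},\cdot) \leq \Psi(\bar{x})$, we have $1-\frac{H}{\mu} \leq \phi + \Lambda + C\omega^2$. By \eqref{size.2}, this gives $0 \leq \mu-1 \leq C\eta^{\frac{7}{2}} g$, where $\mu = \mu(\bar{x})$. Choose the sign of $e$ so that $z \leq 0$ at $\bar{x}$, and let $x(s)$ be the integral curve of $e$ starting at $\bar{x}$. The function
\[Z(s) = \tfrac{1}{2} \, \mu \, |x(s)-\bar{x}|^2 + \langle x(s)-\bar{x},\nu(\bar{x}) \rangle\]
is nonnegative. Since $\frac{d}{ds} \nu = \lambda_n e$, it satisfies
\[Z'(s) = \int_0^s (\mu - \lambda_n(s')) \, \langle e(s'),e(s) \rangle \, ds'.\]
Along the curve, $\lambda_n' = \lambda_n^2 \, Y(e,e,e)$. Hence $\lambda_n'(0) = |z|$, the next two derivatives at $0$ are $O(|Y|+|\nabla Y|+|\nabla^2 Y|) = O(\eta^{-\frac{7}{2}} g)$, and the fourth derivative is bounded. For small $s>0$, the inner product above lies in $[\frac{1}{2},1]$. So $Z(s) \geq 0$ implies
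\[|z| \leq C \, \big ( \eta^{\frac{7}{2}} g \, s^{-1} + \eta^{-\frac{7}{2}} g \, s + s^3 \big ).\]
Taking $s = \eta^4 \, |\log \eta|$, we obtain $\eta z^2 = o(g^2)$.

\textit{Step 3: The evolution of $\Psi$.} We first check that the terms in $\mathcal{P} \Lambda$ and $\nabla_n \nabla_n \Lambda$ in which a derivative falls on $\omega$ are $o(g^2)$. We have $\nabla \ell = O(B)$, $\nabla^2 \ell = O(E)$, and $\mathcal{P} \ell = 1+O(E^2)$. By \eqref{omega}, the last three summands of $\Lambda$ contribute $O(\eta^9 E^2)$. The function $F(\tau,\ell) = \gamma\chi$ satisfies $|F_\ell| + |F_{\ell\ell}| \leq C(\omega^2 \tau + \omega \eta^{-7} \chi^2)$ and $|F_{\tau\ell}| \leq C\omega\vartheta$. It therefore contributes $O(\omega^2 E^2 + \omega g^2 + \omega \vartheta |\xi| BE)$. By \eqref{size.3}, all these terms are $o(g^2)$. Similarly, $\mathcal{P} b = b' + o(g^2)$.

Since $\chi_{\tau\tau} = -\frac{1}{2} \eta^{-7} \vartheta^3$ and $|\nabla \tau|^2 \leq 4\tau \, |\nabla \xi|^2$, we now have
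\[\mathcal{P} (\gamma\chi) \leq 2\gamma\vartheta \, \langle \xi,\mathcal{P} \xi \rangle - 2\gamma\vartheta^3 \, |\nabla \xi|^2 + o(g^2).\]
The errors arising from Proposition \ref{evolution} are bounded by a multiple of
\[\vartheta \tau |W| E + \vartheta |\xi| BR + |\xi| |W| |Y| + \eta z^2 + \eta |W| B^2 + \eta^5 |Y| E + \eta^7 |\nabla Y| E.\]
Each of these is $o(g^2)$ by \eqref{size.1}--\eqref{size.3} and Step 2. For the terms containing $W$, observe that $|W| E \leq C\eta^{\frac{7}{2}} g$ and $\eta |W| B^2 \leq o(\eta |Y|^2) + C\eta^9 E^2 + C\eta^{\frac{9}{2}} g\tau$. Consequently,
\begin{equation}
\label{P.Psi}
\begin{split}
\mathcal{P} \Psi \leq &-2(1-\phi) \sum_i \frac{\xi_i^2}{1+w_i} + 2\gamma\vartheta \, \big ( \tau + 2 \langle \nabla_\xi \xi,\xi \rangle \big ) - 2\gamma\vartheta^3 \, |\nabla \xi|^2 \\
&- \tfrac{1}{3} \, \eta \, |Y|^2 - 2\eta^5 \, |\nabla Y|^2 - \eta^7 \, |\nabla^2 Y|^2 - mb' + o(g^2).
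\end{split}
\end{equation}

Suppose that $\tau \geq \eta^7$. Then $\vartheta \leq \frac{1}{\sqrt{2}}$. As $E = o(1)$, the first two terms in \eqref{P.Psi} add up to at most $-\frac{\tau}{2}$. Moreover, $\eta^{-7} \chi^2 \leq 4\tau$ and $\omega^2 = o(\tau)$. Thus $\mathcal{P} \Psi \leq -cg^2 + o(g^2) < 0$ for some constant $c>0$, which is impossible at a maximum.

\textit{Step 4: The case $\tau \leq \eta^7$.} Recall that now $|X| \leq Cg$ and $\tau \leq 2\eta^{\frac{7}{2}} g$. By \eqref{D.xi} and \eqref{size.2}, $W = \omega P + O(\eta^{-\frac{5}{2}} g)$. Using \eqref{chi}, we see that the first two terms in \eqref{P.Psi} add up to at most
\begin{equation}
\label{first.terms}
\big ( -2 + 2(m+1) \, \omega + 2\gamma \, (1+2\omega) \big ) \, \tau - \tfrac{1}{4} \, \eta^{-7} \chi^2 + o(g^2).
\end{equation}
For the third term, we write
\[|\nabla \xi|^2 = |X|^2 + \Big ( 2\omega \sum_i \nabla_i \xi_i - m\omega^2 \Big ).\]
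The expression in parentheses is $O(\omega^2 + \omega g)$, so its product with $1-\vartheta^3 = O(\eta^{-\frac{7}{2}} g)$ is $o(g^2)$. Since $\Psi>0$ and $b \geq \omega$, we have $\phi \geq m\omega - \tau - C\eta E^2$. Furthermore, $|W|^2 - m\omega^2$, $|W| R$, and $|Y|^2$ are all $O(\eta^{-7} g^2)$. Hence \eqref{div.xi} implies
\begin{equation}
\label{third.term}
\vartheta^3 \, |\nabla \xi|^2 \geq \vartheta^3 \, |X|^2 + m\omega^2 \, (1+2\omega) - 2\omega\tau + 2\omega \, \nabla_n \nabla_n \phi - o(g^2).
\end{equation}
By \eqref{tau.nn}, (B), and the concavity of $\chi$ in $\tau$,
\begin{align*}
\nabla_n \nabla_n (\Psi-\phi) \leq C \, \big ( &R^2 + E \, |\nabla^2 Y| + \vartheta |\xi| BE + \eta E^2 \\
&+ \eta^7 \, |\nabla^2 Y|^2 + \eta^7 \, |\nabla Y| + \omega^2 E \big ) + o(g^2).
\end{align*}
After multiplication by $\omega = \eta^8$, each term on the right is $o(g^2)$ by Step 1. We may therefore replace $\nabla_n \nabla_n \phi$ by $\nabla_n \nabla_n \Psi$ in \eqref{third.term}. Combining \eqref{P.Psi}--\eqref{third.term}, we obtain
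\begin{align*}
\mathcal{P} \Psi + 4\gamma\omega \, \nabla_n \nabla_n \Psi &\leq \big ( -2 + 2(m+1) \, \omega + 2\gamma \, (1+4\omega) \big ) \, \tau \\
&\quad - m \, \big ( 2\gamma\omega^2 \, (1+2\omega) + b' \big ) - \tfrac{1}{4} \, (g^2 - \omega^{\frac{31}{10}}) + o(g^2).
\end{align*}
By the choice of $\gamma$, the first term on the right is $O(\omega^2 \tau) = o(g^2)$. By the choice of $b$, the second term equals $-m\omega^{\frac{31}{10}} + O(\omega^4)$. So the right hand side is at most $-\frac{1}{4} g^2 + o(g^2)$, which is negative. But at an interior maximum the left hand side equals $-\Delta \Psi + 4\gamma\omega \, \nabla_n \nabla_n \Psi$, and this is nonnegative since $4\gamma\omega \leq 1$. This contradiction proves the proposition. \\

We now fix a small $\omega_0$ and finish the proof of Theorem \ref{inscribed}. Suppose that $\Theta>0$. By (D), the upper limits of $\Psi$ and $\hat{\Psi}$ as $H(x) \to \infty$ are nonpositive. By (A), the points $x$ in a maximizing sequence therefore stay in a compact subset of the regular set. Proposition \ref{no.max.one} shows that $\sup \Psi < \Theta$. Hence there is a convergent sequence $(x_j,y_j) \to (x,y)$ with $\hat{\Psi}(x_j,y_j) \to \Theta$. By Proposition \ref{no.max.two}, we must have $x=y$. But then $\limsup k(x_j,y_j) \leq \lambda_n(x)$. It follows that $\lambda_n(x) \geq H(x)$ and $\Psi(x) \geq \Theta$, a contradiction.

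Thus $\hat{\Psi} \leq 0$. For large $\ell$ we have $b=\omega$, and we conclude that
\[\frac{\mu}{H} \leq 1 + m\omega + C\omega^2.\]
In this range, $-\frac{d\ell}{d\omega} = \frac{1}{2\omega^2} + \frac{m+3}{2\omega} + O(\omega^{-\frac{9}{10}})$. Integration gives
\begin{equation}
\label{integrated}
\ell = \frac{1}{2\omega} + \frac{m+3}{2} \, \log \frac{1}{\omega} + O(1).
\end{equation}
We have $m\omega + C\omega^2 \leq \delta$ as soon as $\frac{1}{\omega} \geq \frac{m}{\delta} + C'$ for a suitable constant $C'$. By \eqref{integrated}, this holds if $\ell \geq \frac{m}{2\delta} + \frac{m+3}{2} \log \frac{1}{\delta} + C''$. Since $m=n-1$, Theorem \ref{inscribed} is proved.

\section{Proof of Theorem \ref{outer}}

Let $x \in M_t$ be a point where $H = H(x)$ is large. Put $\varepsilon = \frac{1+\delta}{2 \log H}$ and $L = \frac{1}{\varepsilon H}$. By (A), we have $|Du| \leq \frac{C \log H}{H}$ within distance $2L$ of $x$. In particular, the ball $B_{2L}(x)$ does not reach $M_0$. By Proposition \ref{hessian}, $D^2 u \leq \varepsilon$ at all regular points of this ball, provided that $H$ is large enough. Since $D^2 u = 0$ almost everywhere on $\{Du=0\}$, the same bound holds almost everywhere in the ball. As $Du(x) = -\varepsilon L \, \nu(x)$, Taylor's formula gives
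\[u(y) \leq t + \frac{\varepsilon}{2} \, \big ( |y-x-L\nu(x)|^2 - L^2 \big )\]
for $y \in B_{2L}(x)$. Hence the open ball of radius $L$ around $x+L\nu(x)$ is disjoint from $M_t$. This means that $\rho(x) \leq \frac{1}{L} = \varepsilon H$.

\section{Proof of Theorem \ref{example}}

Write $\mathbb{R}^{n+1} = \mathbb{R}^2 \times \mathbb{R}^m$, with coordinates $(x,y)$. For small $r_0>0$, let $M_0$ be the zero set of the function
\[r_0^2 + \frac{|y|^2 - |y|^4}{2m} - |x|^2.\]
The Hessian of $\frac{|y|^2}{2m} - |x|^2$ has trace at most $-1$ on every hyperplane. It follows that the smooth, closed hypersurface $M_0$ has positive mean curvature. Let $M_t$, $t \in [0,T)$, be the maximal smooth flow. By the same observation and the maximum principle, $|x|^2 \leq r_0^2 + \frac{|y|^2}{2m} - t$ on $M_t$. By symmetry, $M_t$ always meets $\{y=0\}$, so $T \leq r_0^2$.

As $r_0 \to 0$, the initial hypersurfaces converge smoothly away from the origin. By the pseudolocality theorem \cite{Chen-Yin}, the curvature in $\{|y| \geq \frac{1}{4}\}$ is bounded on $[0,T)$ independently of $r_0$. For small $r_0$, this part of $M_t$ therefore stays $C^1$-close to $M_0$. We fix such an $r_0$. Let $[0,T_1)$ be the maximal interval on which $M_t \cap \{|y| \leq \frac{1}{2}\}$ is a smooth graph $|x| = r(s,t) > 0$, where $s = |y|$. We put
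\[\ell = -\log r \geq 0, \quad \tau = r_s^2, \quad a = \frac{1}{1+\tau}, \quad v = \frac{r r_s}{s}, \quad \kappa = r r_{ss}.\]
Then $r_t = a r_{ss} + \frac{m-1}{s} r_s - \frac{1}{r}$ and $\kappa = v + sv_s - \tau$. The function $v$ is bounded below by a positive constant on $\{t=0\}$ and on $\{s=\frac{1}{2}\}$. Consider the operator
\[\mathcal{M} = r^2 \, \Big ( \partial_t - a \, \partial_s^2 - \frac{m-1+2a}{s} \, \partial_s \Big ).\]
It acts on even functions of $s$, and equals $r^2 (\partial_t - (m+2) \partial_s^2)$ at $s=0$. Differentiating the equation for $r$ gives $\mathcal{M} (\frac{r_s}{s}) = (1-2a^2\kappa^2) \frac{r_s}{s}$ and
\begin{equation}
\label{M}
\begin{split}
\mathcal{M} v &= -2av\kappa \, (1+a\kappa), \qquad \mathcal{M} \ell = a \, (1+2v), \\
\mathcal{M} \tau &= 2\tau - 4a^2 \tau \kappa^2 - 4av\kappa - 2(m-1) \, v^2 - 2a\kappa^2.
\end{split}
\end{equation}
In this section, $\omega(\ell)$ denotes the solution of
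\[\omega' = -2\omega^2 + 2(m+3) \, \omega^3 - \omega^{\frac{31}{10}}, \qquad \omega(0) = \omega_0.\]
It again satisfies \eqref{integrated}.

\begin{proposition}
\label{barrier}
If $\omega_0>0$ is small, then $v > \omega(\ell)$ for $0 \leq s \leq \frac{1}{2}$ and $0 \leq t < T_1$.
\end{proposition}

\textbf{Proof.}
We prove the stronger inequality $v > \omega e^\chi$, where
\[\chi = \tfrac{1}{4} \, \omega^{\frac{1}{2}} \, \big ( 1 - (1-\omega^{-\frac{1}{2}} \tau)_+^4 \big ).\]
For small $\omega_0$, it holds on $\{t=0\}$ and on $\{s=\frac{1}{2}\}$. Consider a point at which it fails for the first time. There, the two sides agree to first order in $s$, and $\mathcal{M} v \leq \mathcal{M} (\omega e^\chi)$. Since $v s \ell_s = -\tau$ and $v s \tau_s = 2\tau\kappa$, we obtain
\begin{equation}
\label{first.order}
sv_s = -\tau \, \Big ( \frac{\omega'}{\omega} + \chi_\ell \Big ) + 2\tau\kappa \, \chi_\tau.
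\end{equation}

Suppose first that $\tau \geq \omega^{\frac{1}{2}}$. Then $\omega e^\chi$ agrees to second order with $\omega \exp(\frac{1}{4} \omega^{\frac{1}{2}})$, which is a strictly decreasing, convex function of $\ell$. By \eqref{M}, $\mathcal{M} (\omega e^\chi) < 0$. On the other hand, \eqref{first.order} gives $0 \leq sv_s \leq C\omega\tau$. Hence $\kappa<0$ and $1+a\kappa = a(1+v+sv_s) > 0$. This implies $\mathcal{M} v > 0$, a contradiction.

Suppose next that $\tau \leq \omega^{\frac{1}{2}}$, and let $\mathcal{R} = \omega\tau + \tau^2 + \omega^3$. We have $0 \leq \chi \leq \tau$, $|\chi_\ell| + |\chi_{\ell\ell}| \leq C\omega\tau$, $|\chi_{\tau\ell}| \leq C\omega$, and $|\chi_{\tau\tau}| \leq C\omega^{-\frac{1}{2}}$. Thus $v = \omega + O(\mathcal{R})$, and \eqref{first.order} gives $\kappa = \omega - \tau + O(\mathcal{R})$. Using \eqref{M} and $\chi_\tau = (1-\omega^{-\frac{1}{2}} \tau)^3$, we compute
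\begin{align*}
\mathcal{M} \log v &\geq -2a\kappa \, (1+a\kappa) = -2\omega - 2\omega^2 + 2\tau + O(\mathcal{R}), \\
\mathcal{M} \log \omega &= -2\omega + 2(m+1) \, \omega^2 - \omega^{\frac{21}{10}} + O(\mathcal{R}), \\
\mathcal{M} \chi &\leq 2\tau - 2\omega^{-\frac{1}{2}} \tau^2 - 2(m+2) \, \omega^2 + O(\mathcal{R}).
\end{align*}
Since $\mathcal{M} \log v \leq \mathcal{M} \log \omega + \mathcal{M} \chi$, it follows that $\omega^{\frac{21}{10}} + 2\omega^{-\frac{1}{2}} \tau^2 \leq C\mathcal{R}$. This is false for small $\omega_0$. \\

In particular, $r$ is increasing in $s$. We claim that $r(0,t)$, which decreases in $t$, tends to $0$ as $t \to T_1$. If not, the inequality $\mathcal{M} (\frac{r_s}{s}) \leq \frac{r_s}{s}$ and the maximum principle bound $r_s$. Interior estimates for quasilinear parabolic equations then bound all derivatives of $r$. So both the smooth flow and its graphical description extend past $T_1$, which is absurd.

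At $s=0$, the principal curvatures are $\frac{1}{r}$ and, with multiplicity $m$, $-\frac{v}{r}$. Hence $H = \frac{1-mv}{r}$. Since $|A| \leq CH$, we have $\log H = \ell + O(1)$. By Proposition \ref{barrier},
\[\frac{\mu}{H} \geq \frac{1}{1-mv} > 1+m\omega, \qquad \frac{\rho}{H} \geq \frac{v}{1-mv} > \omega.\]
Given a small $\delta>0$, choose the time at which $m\omega = \delta$ at $s=0$. Then $\mu > (1+\delta) H$, and \eqref{integrated} gives
\[\log H = \frac{n-1}{2\delta} + \frac{n+2}{2} \, \log \frac{1}{\delta} + O(1), \qquad \omega = \frac{1+o(1)}{2 \log H}.\]
This proves Theorem \ref{example}.

\end{document}
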